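\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lgl}{\mathfrak{gl}}
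\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lso}{\mathfrak{so}}
\newcommand{\Lsp}{\mathfrak{sp}}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Stable pre-Lie algebra structures]{Affine actions of direct products and stable pre-Lie algebra structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B30, 17D25}

\begin{abstract}
We study which Lie algebras are direct summands of a Lie algebra with a pre-Lie algebra
structure, and characterize them by a decomposition of an associative algebra.
Our main result is that Milnor's question on affine structures has a negative answer even after
arbitrary stabilization: there is a rational nilpotent Lie algebra $\Lg$ such that
$\Lg\oplus\Lh$ has no pre-Lie algebra structure, for any Lie algebra $\Lh$. Hence there is a
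compact nilmanifold whose product with a torus, or with any closed manifold with virtually
polycyclic fundamental group, never carries a complete affine structure.
We also show that a complex simple Lie algebra is such a direct summand if and only if it is
classical. This determines the simple factors of the reductive Lie groups with a left-invariant
affine structure.
\end{abstract}

\maketitle

\section{Introduction}

Left-invariant affine structures on a Lie group correspond to pre-Lie algebra structures on its
Lie algebra. Milnor \cite{MIL} asked which Lie groups carry such a structure, and in particular
whether every simply connected solvable Lie group acts simply transitively on some $\R^n$ by affine
maps. This is true for nilpotent groups of class at most three \cite{SCH}, but Benoist \cite{BEN} and
Burde and Grunewald \cite{BUG} found nilpotent counterexamples; see \cite{BU1,BU2} for further ones.
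There are two natural ways to weaken the question. The first is to replace $\R^n$ by a nilpotent
Lie group $N$, and $\Aff(\R^n)$ by $\Aff(N)=N\rtimes\Aut(N)$. Then the answer is positive
\cite{BAU,DEK}, and Burde, Dekimpe and Vercammen \cite{BDV} showed that the resulting NIL-affine
actions are described by post-Lie algebra structures.

The second way is to keep the affine group, and to replace the given group $G$ by a direct product
$G\times H$, where $H$ may be chosen freely. This can make a real difference. No nonzero semisimple
Lie algebra has a pre-Lie algebra structure \cite{HEL}, but $\Lsl_n\oplus\C=\Lgl_n$ has one.
Burde, Globke and Minchenko \cite{BGM} showed that the symplectic and orthogonal algebras also
acquire one after adding a reductive summand, and they excluded the types $F_4$ and $E_8$ for linear
\'etale representations. In the nilpotent case, the counterexamples cited above rest on the absence
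of a faithful module of dimension $\dim\Lg+1$. That obstruction always disappears after adding a large
abelian summand, because the abelian Lie algebra of dimension $j$ has a faithful module of dimension about
$2\sqrt{j}$. To our knowledge, no obstruction was known for a nilpotent Lie algebra which survives
even this simplest kind of stabilization.

In this paper we find one which survives the addition of every summand. In section $2$ we remove the
unknown summand from the problem: if $\Lg\oplus\Lh$ has a pre-Lie algebra structure, then $\Lg$ has a
complementary Lie subalgebra in its own enveloping algebra. In sections $3$ and $4$ we use cyclic
homology to construct nilpotent Lie algebras without such a complement. This gives our main result,
theorem \ref{main}, and its geometric form, corollary \ref{geometric}. In section $5$ the same
criterion settles the semisimple case, including the types $G_2$, $E_6$ and $E_7$; see theorem
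\ref{semisimple}.

\section{Stable pre-Lie algebra structures}

Throughout, $k$ is a field of characteristic zero. Lie algebras are finite-dimensional unless
we say otherwise. We write $\Lg\oplus\Lh$ for a direct sum of Lie algebras, and
$\Lg\dotplus\Lk$ for a sum of two subalgebras with $\Lg\cap\Lk=0$. An associative algebra is
regarded as a Lie algebra under the commutator.

\begin{defi}
Let $(\Lg,[\, ,])$ and $(\Ln,\{\, ,\})$ be Lie algebras on one vector space. A bilinear
product $x\cdot y$ is a {\it post-Lie algebra structure} on $(\Lg,\Ln)$ if
\begin{align}
x\cdot y-y\cdot x & =[x,y]-\{x,y\},\label{post1}\\
[x,y]\cdot z & =x\cdot(y\cdot z)-y\cdot(x\cdot z),\label{post2}
\end{align}
and every map $y\mapsto x\cdot y$ is a derivation of $\Ln$. For abelian $\Ln$ it is called a
{\it pre-Lie algebra structure} on $\Lg$. A {\it stable pre-Lie algebra structure} on $\Lg$ is a
pre-Lie algebra structure on $\Lg\oplus\Lh$, for some Lie algebra $\Lh$.
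\end{defi}

Let $U(\Lg)$ be the universal enveloping algebra of $\Lg$, and $U_+(\Lg)$ its augmentation ideal.

\begin{prop}\label{complement}
Suppose that $\Lg\oplus\Lh$ has a pre-Lie algebra structure, where $\Lh$ may be infinite-dimensional.
Then $U_+(\Lg)=\Lg\dotplus\Lk$ for some Lie subalgebra $\Lk$.
\end{prop}

\begin{proof}
Put $\Ll=\Lg\oplus\Lh$ and $M=kv\oplus\Ll$. By \eqref{post1} and \eqref{post2}, the rule
$x(\la v+y)=\la x+x\cdot y$ makes $M$ an $\Ll$-module. We have $U_+(\Lg)v\subseteq\Ll$, and $xv=x$ for
all $x\in\Ll$. Therefore
\[
\Lk=\{u\in U_+(\Lg)\mid uv\in\Lh\}
\]
is a vector space complement to $\Lg$. Let $u,u'\in\Lk$, with $uv=y$ and $u'v=y'$. The actions of
$U(\Lg)$ and $\Lh$ on $M$ commute, so that $uu'v=uy'v=y'uv=y'\cdot y$. It follows that
\[
[u,u']v=y'\cdot y-y\cdot y'=[y',y]\in\Lh .
\]
Hence $\Lk$ is a Lie subalgebra.
\end{proof}

This leads to a characterization which does not mention $\Lh$. The sufficiency is the familiar
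two-sided action attached to an exact factorization; compare \cite{SMV} for groups.

\begin{thm}\label{criterion}
A Lie algebra $\Lg$ has a stable pre-Lie algebra structure if and only if it embeds into a
finite-dimensional associative algebra $A$, not necessarily unital, such that $A=\Lg\dotplus\Lk$
for some Lie subalgebra $\Lk$. In that case $A$ can be taken to be a quotient of $U_+(\Lg)$.
\end{thm}

\begin{proof}
Given a stable structure, let $A$ be the image of $U_+(\Lg)$ in $\End(M)$, with $M$ as in the last
proof. The kernel of $U_+(\Lg)\ra A$ is contained in $\Lk$, so the decomposition passes to $A$.

Conversely, let $A=\Lg\dotplus\Lk$. For $x\in\Lg$, $y\in\Lk$ and $a\in A$ put
$(x+y)\cdot a=xa+ay$. Then
\[
(x+y)\cdot(x'+y')-(x'+y')\cdot(x+y)=[x,x']-[y,y'].
\]
The right-hand side is the bracket of $\Lg\oplus\Lk^{\rm op}$. Since left and right multiplications
in $A$ commute, \eqref{post2} holds for this bracket.
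\end{proof}

For nilpotent Lie algebras we will use the following consequence of proposition \ref{complement}.

\begin{lem}\label{ideal}
Let $\dim\Lg=n$ and $U_+(\Lg)=\Lg\dotplus\Lk$, and let $c\in\Lg$ be nonzero. Then there are a linear
form $F$ on $U(\Lg)$ and a right ideal $J$ of codimension at most $6n^2$ such that
\[
F(c)=1,\qquad F([J,U(\Lg)])=0.
\]
\end{lem}

\begin{proof}
Write $U=U(\Lg)$, and choose $F$ with $F(c)=1$ and $F(\Lk)=0$. Let
\[
D=\{u\in U\mid F([u,U])=0\}.
\]
An element $u\in k1+\Lk$ lies in $D$ as soon as $F([u,\Lg])=0$. Hence $\dim U/D\le 2n$. The identity
\[
[uu',w]=[u,u'w]+[u',wu]
\]
shows that $D$ is an associative subalgebra. Thus $U/D$ is a left $D$-module. Its annihilator
$J=\{u\in D\mid uU\subseteq D\}$ is a right ideal of $U$, and has codimension at most $(2n)^2$ in $D$.
Finally $2n+4n^2\le 6n^2$.
\end{proof}

Stable structures arise from geometry in several ways. A subgroup of $\Aff(\R^d)$ is called
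{\it crystallographic} if it acts properly discontinuously and cocompactly.

\begin{prop}\label{geometry}
Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\Lg$. Each of the following
conditions implies that $\Lg$ has a stable pre-Lie algebra structure.
\begin{itemize}
\item[(1)] For some Lie group $H$, the group $G\times H$ has a left-invariant affine structure.
\item[(2)] For some Lie group $H$, the group $G\times H$ acts simply transitively by NIL-affine maps on a
simply connected nilpotent Lie group of class at most two.
\item[(3)] For some lattice $\Gamma$ in $G$ and some virtually polycyclic group $\Lambda$, the group
$\Gamma\times\Lambda$ is isomorphic to a crystallographic group.
\end{itemize}
\end{prop}

\begin{proof}
For (1) this is the correspondence recalled in the introduction. In case (2) the action gives a
post-Lie algebra structure on a pair $(\Lg\oplus\Lh,\Ln)$ with $\Ln$ of class at most two, by
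\cite[Section 2]{BDV}. Then $\Lg\oplus\Lh$ has a pre-Lie algebra structure by
\cite[Proposition 4.2]{BDV}.

Let $\Gamma\times\Lambda\subseteq\Aff(\R^d)$ be crystallographic. Passing to subgroups of finite index, we
may assume that both factors are torsion-free and polycyclic, with Zariski connected Zariski closures.
Let $U_1$ and $U_2$ be the unipotent radicals of these two closures. They commute, and $U_1U_2$ is the
unipotent radical of the Zariski closure of $\Gamma\times\Lambda$. This radical acts transitively on
$\R^d$, see \cite[Section 1]{FRG}. Denote the Hirsch length by $h$. Comparing cohomological dimensions
gives $d=h(\Gamma)+h(\Lambda)$. On the other hand, $\dim U_1\le h(\Gamma)$ and $\dim U_2\le h(\Lambda)$ by
\cite[Lemma 4.36]{RAG}. So both inequalities are equalities, and $U_1\times U_2$ is a group of dimension $d$ acting
transitively on $\R^d$ by affine maps. It therefore has a left-invariant affine structure.

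Since $\Gamma$ is nilpotent, taking unipotent parts is a homomorphism $\Gamma\ra U_1$ with Zariski dense
image. It extends to a surjection $G\ra U_1$. Both groups have dimension $h(\Gamma)$, so that
$G\simeq U_1$, and we are in case (1).
\end{proof}

\section{Special cases and examples}

We begin with positive examples. Reductive summands for these algebras are given in \cite{BGM}.

\begin{ex}\label{classical}
The Lie algebras $\Lsl_n$, $\Lso_n$ and $\Lsp_{2n}$ have stable pre-Lie algebra structures.
\end{ex}

We apply theorem \ref{criterion} to a full matrix algebra. A complement to $\Lsl_n$ is formed by the scalar
matrices, and a complement to $\Lso_n$ by the upper triangular matrices. For $\Lsp_{2n}$, take the
symplectic form to be block diagonal with $2\times 2$ blocks. Let $\Lk$ consist of the block upper triangular
matrices whose diagonal blocks have the form ${\rm diag}(*,0)$. A block upper triangular element of
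$\Lsp_{2n}$ is block diagonal with traceless blocks, so that $\Lk\cap\Lsp_{2n}=0$. Moreover
$\dim\Lk=2n^2-n=\dim\Lgl_{2n}-\dim\Lsp_{2n}$.

\medskip

Our negative examples are central extensions of algebras of matrices over certain nilpotent associative
algebras. To describe these we need some cyclic homology, for which we refer to \cite{LOD}. Let $R$ be
an associative $\Q$-algebra, and let $R_1=\Q1\oplus R$ be obtained by adjoining a unit. Put
$C_r=R_1\otimes R^{\otimes r}$. The operators $b\colon C_r\ra C_{r-1}$ and $B\colon C_r\ra C_{r+1}$ are given by
\begin{align*}
b(a_0,\dots,a_r) & =\sum_{i=0}^{r-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_r)
 +(-1)^r(a_ra_0,a_1,\dots,a_{r-1}),\\
B(a_0,\dots,a_r) & =\sum_{i=0}^{r}(-1)^{ri}(1,a_i,\dots,a_r,a_0,\dots,a_{i-1})\quad\text{for } a_0\in R,
\end{align*}
and $B(1,a_1,\dots,a_r)=0$.

\begin{defi}
A {\it tower of length $m$} is a sequence $\zeta_1,\zeta_3,\dots,\zeta_{2m-1}$ with $\zeta_r\in C_r$, such that
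\begin{equation}\label{tower}
b\zeta_1=0,\qquad b\zeta_{2j+1}+B\zeta_{2j-1}=0\quad\text{for }1\le j<m.
\end{equation}
A {\it cyclic cocycle} on $R$ is a skew-symmetric bilinear form $\om$ with
\[
\om(aa',a'')+\om(a'a'',a)+\om(a''a,a')=0.
\]
We extend it to $R_1$ by $\om(1,a)=\om(a,1)=0$, which preserves this identity, and view it as a linear form on $C_1$.
\end{defi}

A tower is the same as a cycle of degree $2m-1$ in the complex which computes the cyclic homology of $R_1$.
Connes' periodicity operator $S$ removes the last entry. For a fixed nilpotent algebra, a sufficiently high power of $S$
has zero image in degree one, see \cite{GOO}. We need to know that no single power works for all nilpotent algebras.

\begin{prop}\label{towers}
For every $m\ge 2$ there are a finite-dimensional nilpotent associative $\Q$-algebra $R$, a cyclic cocycle
$\om$ on $R$, and a tower of length $m$ with $\om(\zeta_1)\neq 0$.
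\end{prop}

The tower will be found in the monoid algebra of the positive cone of an ordered group $E$, which we now define.
Let $\Sigma$ be the fundamental group of a closed hyperbolic orientable surface, acting on its circle at infinity
$\R/\Z$. The lifts of its elements to $\R$ form a central extension $\widetilde\Sigma$ of $\Sigma$ by $\Z$. The class
of this extension is nonzero in $H^2(\Sigma,\Q)$, since its value on the surface is, up to sign, the Euler characteristic.
Let $\Pi=\Sigma^{m-1}\times\Z$ act on the torus $T=(\R/\Z)^{m-1}$, the factor $\Z$ acting trivially. Put
\[
E=C(T,\R)\rtimes\Pi,\qquad (u,\ga)(u',\ga')=(u+u'\circ\ga^{-1},\ga\ga').
\]
Let $z\in E$ be the central element given by the constant function $1$, and let $\chi\colon E\ra\Z$ be the
projection onto the last factor of $\Pi$. Note that $\chi(z)=0$.

We write $u_p$ for the first component of $p\in E$. Inequalities between functions are meant at every point of $T$.
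Define a partial order on $E$ by $p<q$ if $u_p<u_q$. The set $P=\{p\in E\mid p\ge 1\}$ is a monoid, and $p\le q$ holds
if and only if $p^{-1}q\in P$.

\begin{lem}\label{acyclic}
Let $Y$ be the simplicial complex whose simplices are the chains $p_0<\dots<p_r$ in $E$ with $p_r\le p_0z$.
Then $Y$ has the homology of a point.
\end{lem}

\begin{proof}
Let $Y'$ be the subcomplex of the chains with $p_r<p_0z$. The relative chain complex of $(Y,Y')$ is spanned by the chains
with $p_r=p_0z$. Up to a shift, it is the direct sum over $p\in E$ of the augmented chain complexes of the posets
$\{q\mid p<q<pz\}$. Such a poset is nonempty. Each of its finite subsets has an upper bound in it, obtained by adding a small constant to
the pointwise maximum. So it is contractible, and it suffices to treat $Y'$.

Let $Y_0\subseteq Y'$ be a finite subcomplex. Choose $C,\eta>0$ such that $|u_p|\le C$ for all its vertices, and
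$u_{p_r}-u_{p_0}\le 1-\eta$ for all its simplices. For $0\le t<1$ put
\[
h_t(u,\ga)=\bigl((1-t)u+t(C+1),\ga\bigr).
\]
This is an order-preserving simplicial map $Y_0\ra Y'$, and $h_0$ is the inclusion. For $t<t'$ and a vertex $p$ of $Y_0$ we have
\[
0<u_{h_{t'}(p)}-u_{h_t(p)}\le(t'-t)(2C+1).
\]
If the right-hand side is less than $\eta$, then all chains
\[
h_t(p_0)<\dots<h_t(p_i)<h_{t'}(p_i)<\dots<h_{t'}(p_r)
\]
are simplices of $Y'$, and they give a homotopy from $h_t$ to $h_{t'}$. So all $h_t$ are homotopic to the inclusion.
For $t$ close to $1$, the functions $u_{h_t(p)}$ take values strictly between $C+\frac12$ and $C+1$. Then $h_t(Y_0)$ is the base
of a cone in $Y'$ with vertex $(C+1,1)$. Hence $Y_0$ is contractible in $Y'$.
\end{proof}

\begin{proof}[Proof of proposition \ref{towers}]
For $X=P$ or $X=E$, let $C(X)$ be the cyclic submodule of the Hochschild complex of $\Q[X]$ spanned by the tuples
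$(a_0,\dots,a_r)\in X^{r+1}$ with product $z$. We use Burghelea's theorem, see \cite{BUR} or \cite[Section 7.4]{LOD}.
As $z$ is central of infinite order, it says that $C(E)$ has Hochschild homology $H_*(E,\Q)$ and cyclic homology
$H_*(E/\langle z\rangle,\Q)$, and that $S$ is, up to sign, the cap product with the class $e$ of the central extension
$E\ra E/\langle z\rangle$. In degree one, the class of $(a_0,a_1)$ corresponds to that of $a_1$.

We first compare $C(P)$ with $C(E)$. The formulas
\[
a_0=p_r^{-1}p_0z,\qquad a_i=p_{i-1}^{-1}p_i\quad(1\le i\le r)
\]
identify the basis of $C(E)$ with the $E$-orbits of tuples $(p_0,\dots,p_r)\in E^{r+1}$. The $i$-th face omits $p_i$.
The basis of $C(P)$ corresponds to the tuples with $p_0\le\dots\le p_r\le p_0z$. By lemma \ref{acyclic}, the latter tuples span a free
resolution of the trivial $\Q[E]$-module, contained in the standard resolution. Therefore $C(P)\ra C(E)$ induces an isomorphism
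in Hochschild homology. By Connes' exact sequence it induces an isomorphism in cyclic homology, and this commutes with $S$.

For $\sigma\in\widetilde\Sigma$, the function $\theta-\sigma^{-1}(\theta)$ is defined on $\R/\Z$. The map
\[
\widetilde\Sigma^{m-1}\times\Z\ra E,\qquad
(\sigma_1,\dots,\sigma_{m-1},j)\mapsto\Bigl(\sum_i\bigl(\theta_i-\sigma_i^{-1}(\theta_i)\bigr),\ga\Bigr),
\]
where $\ga$ is the image of $(\sigma_1,\dots,\sigma_{m-1},j)$ in $\Pi$, is a homomorphism. It sends the unit translation in each copy of $\widetilde\Sigma$ to $z$.
So it induces a homomorphism $\Pi\ra E/\langle z\rangle$, under which $e$ pulls back to the sum $e_1+\dots+e_{m-1}$ of the
extension classes of the factors. Then $e^{m-1}\cup\chi$ pulls back to
\[
(m-1)!\,e_1\cdots e_{m-1}\cup\chi\neq 0 \quad\text{in } H^{2m-1}(\Pi,\Q).
\]
Consequently $C(P)$ has a cyclic homology class $\xi$ of degree $2m-1$ with $\chi(S^{m-1}\xi)\neq 0$. Represent $\xi$ in the
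normalized complex. This gives a tower of length $m$ over the algebra $\Q[P\setminus\{1\}]$, made of tuples with product $z$.
It satisfies $\om(\zeta_1)\neq 0$, where for $a,a'\in P$ we put
\[
\om(a,a')=\begin{cases}\chi(a') & \text{if } aa'=z,\\ 0 & \text{otherwise.}\end{cases}
\]
This is a cyclic cocycle, because $z$ is central and $\chi$ is a homomorphism with $\chi(z)=0$.

It remains to pass to a finite-dimensional algebra. If $a,a'\in P$ and $aa'\le z$, then $a\le z$ and $a'\le z$. Hence the elements
$a\in P$ with $a\not\le z$ span an ideal of $\Q[P\setminus\{1\}]$, and $\om$ descends to the quotient. Let $R$ be the subalgebra of the
quotient generated by the finitely many elements $a\neq 1$ which occur in the tower. As $T$ is compact, there is an $\eta>0$ with
$u_a\ge\eta$ for all of them. A product of more than $1/\eta$ generators is then zero in $R$. So $R$ is nilpotent and finite-dimensional.
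\end{proof}

We can now define the Lie algebras. Fix $m\ge 2$, and fix $R$, $\om$ and a tower as in proposition \ref{towers}.
For $\ell\ge 1$ let $I$ be a disjoint union of sets $I_0,I_1,\dots,I_m$ with
\[
|I_0|=2m,\qquad |I_1|=\dots=|I_m|=\ell.
\]
Let $\Lp$ consist of the $I\times I$ matrices over $R_1$ whose entry in position $(p,q)$ lies in $R$, unless $p\in I_0$ and $q\notin I_0$.
This is an associative algebra. It is nilpotent, because a product of two of its elements has all entries in $R$.
The form $(X,X')\mapsto\sum_{p,q}\om(X_{pq},X'_{qp})$ is a cyclic cocycle on $\Lp$, and hence a Lie algebra $2$-cocycle, as in \cite{KAL}.

\begin{defi}\label{algebras}
Let $\Lg(m,\ell)$ be the central extension of $\Lp$ by $\Q c$ defined by this cocycle. If $e_{pq}(a)$ denotes the matrix with the single
entry $a$ in position $(p,q)$, then its brackets are
\begin{equation}\label{bracket}
[e_{pq}(a),e_{rs}(a')]=\delta_{qr}e_{ps}(aa')-\delta_{sp}e_{rq}(a'a)+\delta_{qr}\delta_{sp}\,\om(a,a')\,c.
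\end{equation}
\end{defi}

The Lie algebra $\Lg(m,\ell)$ is nilpotent, and
\begin{equation}\label{dimension}
\dim\Lg(m,\ell)=m^2(\ell+2)^2\dim R+2m^2\ell+1.
\end{equation}

\section{Structure results for nilpotent $\Lg$}

In this section $\Lg=\Lg(m,\ell)\otimes_\Q k$ and $U=U(\Lg)$. By a {\it separated product} we mean an element
\[
e_{i_1j_1}(a_1)\,e_{i_2j_2}(a_2)\cdots e_{i_mj_m}(a_m)\in U,
\]
where $a_1,\dots,a_m\in R$ and $i_1,j_1,\dots,i_m,j_m$ are the $2m$ distinct elements of $I_0$. We will play two facts against each other:
$c$ is a sum of commutators of separated products, and separated products lie in every right ideal of small codimension.
The proof of the first fact is modelled on Connes' periodicity formula for the character of a Fredholm module \cite{CON}.

\begin{prop}\label{commutators}
The element $c$ is a linear combination of commutators $[X,X']$ of separated products.
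\end{prop}

\begin{proof}
Let $1\le r\le 2m-1$ and $a_0,\dots,a_r\in R$, and let $\ep_0,\dots,\ep_r$ be signs, not all equal. Subscripts are read modulo $r+1$.
Choose distinct $i_0,\dots,i_r\in I_0$, and put $X_s=e_{i_{s-1}i_s}(a_s)$. Multiply $X_0,\dots,X_r$ in $U$, in an order such that
$X_s$ stands to the left of $X_{s+1}$ if $\ep_s=+$, and to the right of it if $\ep_s=-$. Such an order exists because the signs are not
all equal. The product does not depend on its choice, since $X_s$ and $X_t$ commute unless $s$ and $t$ are cyclic neighbours.
We denote by
\[
\langle a_0\,\ep_0\,a_1\,\ep_1\cdots a_r\,\ep_r\rangle\in U
\]
the average of this product over all choices of $i_0,\dots,i_r$. It is multilinear in the $a_s$, and invariant under cyclic rotation of the
pairs $(a_s,\ep_s)$.

Suppose that both signs occur among the $\ep_t$ with $t\neq s$. Then $r\ge 2$, and
\begin{equation}\label{merge}
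\langle\cdots a_s+a_{s+1}\cdots\rangle-\langle\cdots a_s-a_{s+1}\cdots\rangle=\langle\cdots(a_sa_{s+1})\cdots\rangle .
\end{equation}
Indeed, \eqref{bracket} gives $[X_s,X_{s+1}]=e_{i_{s-1}i_{s+1}}(a_sa_{s+1})$. In an admissible product for the right-hand side,
replace this factor by $X_sX_{s+1}-X_{s+1}X_s$. This gives admissible products for the two terms on the left, and \eqref{merge} follows by averaging.

Define linear maps $\al_j\colon C_{2j-1}\ra U$ for $1\le j\le m$, and $\be_j\colon C_{2j}\ra U$ for $1\le j<m$, as follows.
All $a_s$ lie in $R$, and the signs alternate:
\begin{align*}
\al_j(a_0,\dots,a_{2j-1}) & =\langle a_0+a_1-\cdots a_{2j-1}-\rangle-\langle a_0-a_1+\cdots a_{2j-1}+\rangle,\\
\al_j(1,a_1,\dots,a_{2j-1}) & =0,\\
\be_j(a_0,\dots,a_{2j}) & =\langle a_0+a_1-\cdots a_{2j}+\rangle,\\
\be_j(1,a_1,\dots,a_{2j}) & =\langle a_1-a_2+\cdots a_{2j}+\rangle .
\end{align*}
Note that $\al_j(a_0,\dots,a_{2j-1})$ is the average of the commutators
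\begin{equation}\label{alpha}
[X_0X_2\cdots X_{2j-2},\,X_1X_3\cdots X_{2j-1}].
\end{equation}
We claim that
\begin{equation}\label{transgression}
\be_j\circ B=-j\,\al_j,\qquad \be_j\circ b=\al_{j+1}\qquad(1\le j<m).
\end{equation}
The first identity is clear on tuples starting with $1$. For $a_0\in R$ we have
\[
\be_jB(a_0,\dots,a_{2j-1})=\sum_{i=0}^{2j-1}(-1)^i\langle a_i-a_{i+1}+\cdots a_{i-1}+\rangle .
\]
By cyclic invariance, each even $i$ gives the second bracket in the definition of $\al_j$, and each odd $i$ gives the first one. This proves the first identity.

For the second identity we fix the letters, and record a bracket by its word of signs. First let $a_0\in R$, so that the letters are $a_0,\dots,a_{2j+1}$.
Let $w=(w_0,\dots,w_{2j})=(+,-,\dots,+)$. For $0\le i\le 2j$ let $w^i$ be the word obtained from $w$ by doubling $w_i$, and put
$w^{-1}=(-,w)$ and $w^{2j+1}=(w,-)$. By \eqref{merge}, the $i$-th term of $\be_jb(a_0,\dots,a_{2j+1})$, including its sign $(-1)^i$, equals
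$w^i-w^{i-1}$ for $0\le i\le 2j+1$. The sum telescopes to
\[
(w,-)-(-,w)=\al_{j+1}(a_0,\dots,a_{2j+1}).
\]
Now let $a_0=1$, so that the letters are $a_1,\dots,a_{2j+1}$. Let $w'=(-,+,\dots,+)$ have length $2j$. In the same way, the terms with
$1\le i\le 2j$ add up to $(w',+)-(+,w')$. The term with $i=0$ is $(+,w')$, and the last term is $-(w',+)$. So the total is zero, and
\eqref{transgression} is proved.

From \eqref{tower} and \eqref{transgression} we get
\[
\al_{j+1}(\zeta_{2j+1})=\be_j(b\zeta_{2j+1})=-\be_j(B\zeta_{2j-1})=j\,\al_j(\zeta_{2j-1}).
\]
Finally, let $\tau(a)$ be the average of $e_{ii}(a)$ over $i\in I_0$. Then \eqref{bracket} gives
\[
\al_1(a_0,a_1)=\tau(a_0a_1-a_1a_0)+\om(a_0,a_1)\,c,
\]
also for $a_0=1$. Since $b\zeta_1=0$, it follows that
\[
\al_m(\zeta_{2m-1})=(m-1)!\,\om(\zeta_1)\,c .
\]
The coefficient of $c$ is nonzero. By \eqref{alpha}, the left-hand side is a linear combination of commutators of separated products.
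\end{proof}

The second fact is where the sets $I_1,\dots,I_m$ are used. Its proof is a rank argument of the kind introduced by Nisan \cite{NIS}.

\begin{lem}\label{separated}
Let $J$ be a right ideal of $U$ of codimension $\rho$, where $2^m\rho<\ell^{\lceil m/2\rceil}$. Then $J$ contains all separated products.
\end{lem}

\begin{proof}
Suppose that $X=e_{i_1j_1}(a_1)\cdots e_{i_mj_m}(a_m)$ does not lie in $J$. Choose a linear form $\la$ on $U$ with $\la(J)=0$ and $\la(X)=1$.
For $1\le s\le m$ and $p,q\in I_s$, consider the elements
\[
x_s(p)=e_{i_sp}(1),\qquad y_s(q)=e_{qj_s}(a_s)
\]
of $\Lg$. By \eqref{bracket}, elements with different subscripts $s$ commute, and
\[
[x_s(p),y_s(q)]=\delta_{pq}\,e_{i_sj_s}(a_s).
\]
Hence the matrix with entries
\[
\la\Bigl(\,\prod_{s=1}^m[x_s(p_s),y_s(q_s)]\Bigr),\qquad (p_s),(q_s)\in I_1\times\dots\times I_m,
\]
is the identity matrix of size $\ell^m$. Expanding the commutators, we write it as a signed sum of $2^m$ matrices $T_A$, one for each subset
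$A\subseteq\{1,\dots,m\}$, with entries
\[
\la\Bigl(\,\prod_{s\in A}x_s(p_s)y_s(q_s)\prod_{s\notin A}y_s(q_s)x_s(p_s)\Bigr).
\]

Assume that $|A|\ge m/2$. An entry of $T_A$ has the form $\la(uw)$, where $u=\prod_{s\in A}x_s(p_s)$ and $w$ does not depend on the $p_s$ with
$s\in A$. As $J$ is a right ideal, $\la(uw)$ depends only on the class of $u$ modulo $J$. So, for fixed $(p_s)_{s\notin A}$, the corresponding rows
span a space of dimension at most $\rho$. It follows that $T_A$ has rank at most $\rho\,\ell^{\lfloor m/2\rfloor}$.
If $|A|<m/2$, the same bound follows by using columns and $u=\prod_{s\notin A}y_s(q_s)$. Thus
$\ell^m\le 2^m\rho\,\ell^{\lfloor m/2\rfloor}$, contrary to the assumption.
\end{proof}

We are ready to prove the main result.

\begin{thm}\label{main}
Let $m\ge 9$, and let $\ell$ be sufficiently large. Let $k$ be any field of characteristic zero, and let $\Lg$ be the nilpotent Lie algebra
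$\Lg(m,\ell)\otimes_\Q k$. Then $\Lg\oplus\Lh$ has no pre-Lie algebra structure, for any Lie algebra $\Lh$ over $k$ of finite or infinite dimension.
\end{thm}

\begin{proof}
Put $n=\dim\Lg$. The algebra $R$ does not depend on $\ell$. So $n^2$ is a polynomial of degree four in $\ell$ by \eqref{dimension}, while
$\lceil m/2\rceil\ge 5$. Choose $\ell$ so large that
\[
2^m\cdot 6n^2<\ell^{\lceil m/2\rceil}.
\]
Suppose that $\Lg\oplus\Lh$ has a pre-Lie algebra structure. By proposition \ref{complement} and lemma \ref{ideal}, there are a linear form $F$ on $U$
with $F(c)=1$, and a right ideal $J$ of codimension at most $6n^2$ with $F([J,U])=0$. By lemma \ref{separated}, all separated products lie in $J$.
Now proposition \ref{commutators} gives $c\in[J,U]$. Hence $F(c)=0$, a contradiction.
\end{proof}

\begin{cor}\label{geometric}
There is a simply connected nilpotent Lie group $G$ with a lattice $\Gamma$ such that the following statements hold.
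\begin{itemize}
\item[(1)] No Lie group $G\times H$ has a left-invariant affine structure.
\item[(2)] No Lie group $G\times H$ acts simply transitively by NIL-affine maps on a simply connected nilpotent Lie group of class at most two.
\item[(3)] If $M'$ is any closed connected manifold with virtually polycyclic fundamental group, then $(\Gamma\backslash G)\times M'$ has no complete affine structure.
\end{itemize}
\end{cor}

\begin{proof}
Let $G$ be the group with the Lie algebra of theorem \ref{main} for $k=\R$. It has a lattice by Malcev's criterion, since the structure constants are rational.
A complete affine structure on $(\Gamma\backslash G)\times M'$ would realize $\Gamma\times\pi_1(M')$ as a crystallographic group.
All three statements now follow from proposition \ref{geometry}.
\end{proof}

\begin{rem}
If the Auslander conjecture is true, then the condition on $\pi_1(M')$ in (3) can be dropped. We do not know how to remove it unconditionally.
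We also do not know whether (2) can be extended to any given bound on the class. Finally, the proof of proposition \ref{towers} gives no
explicit bound for $\dim R$, and hence none for $\dim G$.
\end{rem}

\section{Structure results for semisimple $\Lg$}

In this section $k=\C$. We need two standard facts. First, a proper subalgebra of $\Lsl_r$ which acts irreducibly on $\C^r$ has dimension at most
$r(r+1)/2$, see \cite{DYN}. In particular, for $r\ge 4$ every proper subalgebra of $\Lsl_r$ has codimension at least $r-1$.
Secondly, let $\Ls$ be an exceptional simple Lie algebra of dimension $d$. Its nontrivial irreducible modules of dimension at most $d+1$ are the
adjoint module and the following {\it small} modules.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\Ls$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$d$ & $14$ & $52$ & $78$ & $133$ & $248$\\
\hline
small modules & $7$ & $26$ & $27,\ 27^*$ & $56$ & none
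\end{tabular}
\end{center}

\begin{lem}\label{stabilizer}
Let $\Ls$ be exceptional. Consider either one vector in the adjoint module, or at most two vectors in small modules, or, for type $E_6$, three vectors in
small modules. Then some nonzero element of $\Ls$ annihilates all of these vectors.
\end{lem}

\begin{proof}
In the adjoint case this is clear. Otherwise it suffices to show that all orbits on pairs, or on triples for $E_6$, have dimension less than $d$.
For $E_7$ we have $2\cdot 56<133$. For $G_2$ and $F_4$ the space of pairs has dimension $d$, and carries a nonconstant invariant, given by the
quadratic form. For $E_6$ the space of triples has dimension $81$. Two of the vectors, say $v_1$ and $v_2$, lie in the same module.
Write $f$ for the invariant symmetric trilinear form on $27$ or on $27^*$. The four invariants
\[
f(v_1,v_1,v_1),\quad f(v_1,v_1,v_2),\quad f(v_2,v_2,v_2),\quad f(v_3,v_3,v_3)
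\]
are algebraically independent, as one sees by restricting to the diagonal matrices of the Albert algebra, on which the cubic form is $abc$.
So all orbits have dimension at most $77$.
\end{proof}

\begin{thm}\label{semisimple}
A complex semisimple Lie algebra has a stable pre-Lie algebra structure if and only if all of its simple ideals are classical.
\end{thm}

\begin{proof}
The Lie algebras with a stable structure are closed under direct sums and direct summands. In view of example \ref{classical}, we have to show
that an exceptional simple Lie algebra $\Ls$ has no stable structure. Suppose that it has one, and put $d=\dim\Ls$.\\[0.2cm]
{\it Step 1: Reduction to the small and adjoint modules.}
By theorem \ref{criterion}, $\Ls$ has a complementary subalgebra in a finite-dimensional quotient of $U_+(\Ls)$. By complete reducibility, this quotient is
$\bigoplus_i\End(V_i)$ for pairwise non-isomorphic nontrivial irreducible modules $V_i$. Since $\Ls$ is perfect, it lies in
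$\Lr=\bigoplus_i\Lsl(V_i)$. Intersecting the complement with $\Lr$, we obtain
\[
\Lr=\Ls\dotplus\Lk .
\]
Each $\Lk_i=\Lk\cap\Lsl(V_i)$ has codimension at most $d$ in $\Lsl(V_i)$. If $\dim V_i>d+1$, then $\Lk_i=\Lsl(V_i)$, and we can factor out this
ideal. So we may assume that every $V_i$ is small or adjoint.\\[0.2cm]
{\it Step 2: Each $V_i$ has a large composition factor under $\Lk$.}
Fix $i$, and put $N=\dim V_i$. Choose a composition series of the $\Lk$-module $V_i$, with factors of dimensions $n_1,n_2,\dots$, and let $r=r_i$ be the
largest of these. The stabilizer $\Lq$ of the series in $\Lsl(V_i)$ contains $\Lk_i$. Hence
\begin{equation}\label{parabolic}
d\ge{\rm codim}\,\Lq=\tfrac12\Bigl(N^2-\sum_jn_j^2\Bigr)\ge r(N-r).
\end{equation}
If $r\le N/2$, then ${\rm codim}\,\Lq\ge N^2/4$, which exceeds $d$ except when $N=7$. For $N=7$ and $r\le 3$ we have ${\rm codim}\,\Lq\ge 15>d$.
So $r>N/2$ in all cases.

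We next exclude $N=7$, $r=4$. In this case $\Lk$ preserves a flag $W\subset W'$ in $V_i$ with $\dim W'/W=4$. As $\Ls+\Lk=\Lr$, the group $G_2$ has an
open orbit on the variety of flags of this type. Using the invariant quadratic form, send a generic flag to $W+W'^{\perp}$. This is a dominant,
$SO_7$-equivariant rational map to the Grassmannian of $3$-dimensional subspaces. So $G_2$ has an open orbit on this Grassmannian. But if $\phi$ is
the invariant alternating trilinear form, then $\phi(v_1,v_2,v_3)^2$, divided by the Gram determinant of $v_1,v_2,v_3$, is a nonconstant
$G_2$-invariant rational function on it. This is a contradiction.

Together with \eqref{parabolic}, this leaves the following lower bounds.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$N$ & $7$ & $26$ & $27$ & $56$ & $d$\\
\hline
$r\ge$ & $5$ & $24$ & $24$ & $54$ & $d-1$
\end{tabular}
\end{center}
\vspace{0.2cm}
{\it Step 3: Each $\Lk_i$ contains a copy of $\Lsl_r$.}
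The action on the factor of dimension $r$, taken modulo scalars, gives a surjection $\Lq\ra\Lsl_r$. The image $\La$ of $\Lk_i$ is an ideal in the image
of $\Lk$, and the latter acts irreducibly. If $\La\neq\Lsl_r$, then $\La$ is zero or lies in a proper irreducible subalgebra, so that $\dim\La\le r(r+1)/2$. This gives
\[
d\ge{\rm codim}\,\Lk_i\ge r(N-r)+\tfrac12r(r-1)-1,
\]
which is false for all values allowed by the table. So $\La=\Lsl_r$. By Levi's theorem, $\Lk_i$ contains a subalgebra isomorphic to $\Lsl_r$, and under it
$V_i=V_i'\oplus V_i''$ with $V_i'$ the natural module. Since $\dim V_i''<r$, the module $V_i''$ is trivial. We denote this subalgebra by $\Lsl(V_i')$.\\[0.2cm]
{\it Step 4: The intersection $\Ls\cap\Lk$ is nonzero.}
Decompose $\Lr$ and $\Lk$ under $\bigoplus_i\Lsl(V_i')\subseteq\Lk$. As $r_i\ge 3$, the subspaces $V_i'\otimes V_i''^*$ and $V_i''\otimes V_i'^*$ are
isotypic components of $\Lr$. Hence $\Lk$ meets them in
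\[
V_i'\otimes P_i^{\perp}\qquad\text{and}\qquad Q_i^{\perp}\otimes V_i'^*,
\]
where $P_i\subseteq V_i''$ and $Q_i\subseteq V_i''^*$ are subspaces, with annihilators $P_i^\perp\subseteq V_i''^*$ and $Q_i^\perp\subseteq V_i''$.
Put $t_i=\dim P_i+\dim Q_i$. Counting codimensions, we find
\begin{equation}\label{count}
\sum_ir_it_i\le d .
\end{equation}
For $v\in V_i'$, $v^*\in V_i'^*$, $y\in Q_i^\perp$ and $y^*\in P_i^\perp$, the subalgebra $\Lk$ also contains
\[
[y\otimes v^*,v\otimes y^*]=v^*(v)\,y\otimes y^*-y^*(y)\,v\otimes v^* .
\]
So $\Lk$ contains every traceless element of $(V_i'\oplus Q_i^\perp)\otimes(V_i'^*\oplus P_i^\perp)$. These are the elements of $\Lsl(V_i)$ which
annihilate $P_i$ and $Q_i$. It follows that an element of $\Ls$ which annihilates all $P_i$ and all $Q_i$ lies in $\Lk$.

If $t_i>0$ for an adjoint module $V_i$, then \eqref{count} and the table give $\sum_it_i=1$. Otherwise they give $\sum_it_i\le 2$, or $\sum_it_i\le 3$
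for type $E_6$. The dual of a small module is small, and the adjoint module is self-dual. By lemma \ref{stabilizer}, some nonzero element of $\Ls$
annihilates bases of all $P_i$ and $Q_i$. This contradicts $\Ls\cap\Lk=0$.
\end{proof}

A simple ideal of a Lie algebra is a direct summand. Together with the reductive examples of \cite{BGM} and with $\Lgl_n$, the theorem
therefore has the following consequence.

\begin{cor}
A complex Lie algebra with a pre-Lie algebra structure has no exceptional simple ideal. The simple Lie algebras which occur as factors of complex
reductive Lie algebras with a pre-Lie algebra structure are exactly the classical ones.
\end{cor}

\end{document}
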